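\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\par\noindent{\LARGE\bf
A short derivation of the complete point symmetry\\ group of the primitive equations
\par}

\vspace{8mm}\par\noindent\hspace*{8mm}\parbox{140mm}{\small
The primitive equations describe the motion of an atmosphere in hydrostatic balance.
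Their complete point symmetry group was found by Cardoso-Bihlo and Popovych from the megaideals of a Lie invariance algebra obtained by computer algebra.
We give a short proof of this result that requires no knowledge of Lie symmetries.
The thermodynamic equation and the hydrostatic equation each define a distribution, and every point symmetry is shown to preserve both.
The group then follows from three short computations by hand.
The transformation removing a constant Coriolis force is rederived as well.
}\par\vspace{3mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Lie symmetries of a system of differential equations satisfy linear determining equations.
The complete point symmetry group, which also contains the discrete symmetries, is harder to find because its determining equations are nonlinear.
In the direct method one solves these equations as they stand~\cite{king98}.
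In the algebraic method one first computes the maximal Lie invariance algebra and then uses the fact that point symmetries act on it by automorphisms~\cite{hydo00}.
For infinite-dimensional algebras this is done with megaideals, that is, subspaces stable under all automorphisms~\cite{bihl11,card13}.
See~\cite{kova26} for a recent application to a geophysical model and~\cite{chap26} for a comparison of the two methods.

For the primitive equations, Cardoso-Bihlo and Popovych~\cite{card21} proved two principal results.
The first is that a constant Coriolis force can be removed by a point transformation, as was known for the shallow-water equations~\cite{ches09}.
Once written down, this transformation is easy to check.
The second and much harder result is the description of the complete point symmetry group in the isentropic case.
Its proof starts from a computer calculation of the Lie invariance algebra, selects eleven megaideals, analyzes fourteen push-forward conditions and ends with the direct method.
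We know of no other proof.

Here we prove both results without using any statement from~\cite{card21}.
The main observation is that, at each point, exactly two five-dimensional subspaces have a nonzero vector in common with the tangent space of every solution graph.
A point symmetry must preserve them, and this determines most of its structure before any derivative is transformed.
We do not assume the symmetry to be fiber-preserving or close to the identity.

Several ingredients are borrowed.
Describing an equation by the planes that meet a distribution, and recovering the distribution from the equation, is the basic idea in the theory of Monge--Amp\`ere equations of Goursat type~\cite{alek12}.
The maximal-rank argument leading to Lemma~\ref{lem:Subspaces} is standard for spaces of singular matrices~\cite{flan62}.
The relation between the rescalings of time and space in~\eqref{eq:Horizontal} is familiar from the kinematical symmetries of fluids~\cite{orai01}.
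The rotation in Section~\ref{sec:Rotation} is that of Larmor's theorem in mechanics, and we claim no novelty for that section.

The paper is organized as follows.
Section~\ref{sec:Equations} fixes the equations and the definitions, and Section~\ref{sec:Rotation} removes the rotation.
The two invariant distributions are found in Section~\ref{sec:Distributions} and are used in Section~\ref{sec:Group} to compute the group.
Section~\ref{sec:Conclusion} contains closing comments.

\section{The primitive equations}\label{sec:Equations}

In pressure coordinates, the frictionless primitive equations read
\begin{gather}\label{eq:PE}
\begin{split}
&\D\vv+f(-v,u)^{\mathsf T}+\nabla\phi=0,\qquad \phi_p+\frac RpT=0,\\
&\nabla\cdot\vv+\omega_p=0,\qquad \D T-\kappa\frac\omega pT=\frac J{c_p}.
\end{split}
\end{gather}
The horizontal velocity $\vv=(u,v)^{\mathsf T}$, the vertical velocity~$\omega$, the geopotential~$\phi$ and the temperature~$T$ are functions of the time~$t$, the position $\xx=(x,y)^{\mathsf T}$ and the pressure $p>0$.
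Further, $\nabla=(\p_x,\p_y)^{\mathsf T}$, and $\D=\p_t+\vv\cdot\nabla+\omega\p_p$ is the material derivative.
The Coriolis parameter~$f$, the gas constant $R>0$ and the ratio $\kappa=R/c_p\in(0,1)$ are constants, and $J(t,\xx,p)$ is the heating rate.

We introduce the potential temperature $\theta:=p^{-\kappa}T$ and the Exner function $\Pi:=c_pp^\kappa$.
For $f=0$ and $J=0$ the system becomes
\begin{gather}\label{eq:PE0}
\D\vv+\nabla\phi=0,\qquad \phi_p+\theta\Pi_p=0,\qquad \nabla\cdot\vv+\omega_p=0,\qquad \D\theta=0.
\end{gather}

Let $M$ be the nine-dimensional space with coordinates $(t,\xx,p,\vv,\omega,\phi,\theta)$, $p>0$.
A point transformation is a smooth local diffeomorphism~$\cT$ of~$M$, and we mark its components by tildes.
It is a \emph{point symmetry} if, whenever it maps the graph of a local solution onto the graph of a smooth function, this function is a solution too.
All statements on the form of transformations are local.

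We will use that the system~\eqref{eq:PE0} is locally solvable:
any values of the unknowns and their first derivatives that satisfy~\eqref{eq:PE0} at a point are attained by a local solution.
Indeed, replace $p$ by the independent variable $s=p+\lambda t$, with a constant~$\lambda$ such that $\lambda+\omega\ne0$ at the point.
The equations then express $\vv_s$, $\phi_s$, $\omega_s$ and~$\theta_s$ analytically through the variables and the other first derivatives.
By the Cauchy--Kovalevskaya theorem, such a system has a local solution for any analytic data on a hyperplane $s={\rm const}$, see \cite[Section~2.6]{olve93}.
It suffices to take affine data with the prescribed values and derivatives.

\section{Elimination of constant rotation}\label{sec:Rotation}

Identify horizontal vectors with complex numbers and put $z=x+iy$ and $w=u+iv=\D z$.
The momentum equation in~\eqref{eq:PE} becomes $\D w+ifw+\nabla\phi=0$.
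For a constant~$\hat f$, set $\tilde z=e^{i\hat ft}z$ and $\tilde w=\D\tilde z$, and leave $t$, $p$, $\omega$ and~$T$ unchanged.
Then $\tilde\D=\D$, since these operators agree on $t$, $\tilde z$ and~$p$. Moreover,
\[
\tilde\nabla=e^{i\hat ft}\nabla,\qquad
\tilde w=e^{i\hat ft}(w+i\hat fz),\qquad
\D\tilde w=e^{i\hat ft}(\D w+2i\hat fw-\hat f^2z).
\]
Choosing $\hat f=f/2$ and $\tilde\phi=\phi+\frac12\hat f^2|z|^2$, we get
\[
\tilde\D\tilde w+\tilde\nabla\tilde\phi=e^{i\hat ft}(\D w+ifw+\nabla\phi).
\]
The other three left-hand sides in~\eqref{eq:PE} do not change, because $\tilde\phi-\phi$ is independent of~$p$, the field~$iz$ is divergence-free and $\tilde\D=\D$.
Finally, an invertible transformation between two systems conjugates their symmetries and hence their one-parameter symmetry groups.
We have obtained the first result of~\cite{card21}.

\begin{theorem}\label{thm:Rotation}
The point transformation
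\[
\tilde z=e^{ift/2}z,\quad
\tilde w=e^{ift/2}\Big(w+\frac{if}2z\Big),\quad
\tilde\phi=\phi+\frac{f^2}8|z|^2,\quad
(\tilde t,\tilde p,\tilde\omega,\tilde T)=(t,p,\omega,T)
\]
takes the system~\eqref{eq:PE} with constant~$f$ to the same system with $f=0$ and $\tilde J(\tilde t,\tilde\xx,\tilde p)=J(t,\xx,p)$.
It identifies the point symmetry groups of the two systems, as well as their maximal Lie invariance algebras.
\end{theorem}

\section{Invariant distributions}\label{sec:Distributions}

From now on we work with the system~\eqref{eq:PE0}.
Fix $m\in M$ and write $\mathrm T_mM=H\oplus V$, where $H=\langle\p_t,\p_x,\p_y,\p_p\rangle$ and $V=\langle\p_u,\p_v,\p_\omega,\p_\phi,\p_\theta\rangle$.
The tangent space to the graph of a solution through~$m$ is $\{e+Se\mid e\in H\}$, where $S\colon H\to V$ is the Jacobian matrix of the solution.
We call it a \emph{solution plane}.
By local solvability, the matrices~$S$ fill the affine space~$\cE$ defined by the five scalar equations~\eqref{eq:PE0}.
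The vector space~$\cE_0$ parallel to~$\cE$ is defined by the same equations without the term~$\theta\Pi_p$.

Consider the vector field $L:=\p_t+u\p_x+v\p_y+\omega\p_p$ on~$M$ and use the basis $(L,\p_x,\p_y,\p_p)$ of~$H$.
The equations~\eqref{eq:PE0} determine the entries $\phi_x$, $\phi_y$, $\phi_p$, $u_x$ and~$\D\theta$ of~$S$ and leave the others free.
Therefore, as $S$ runs through~$\cE$, the vectors $L+SL$ and the vectors $\p_p+S\p_p$ span the values at~$m$ of the distributions
\[
\cA:=\langle L,\p_u,\p_v,\p_\omega,\p_\phi\rangle
\quad\mbox{and}\quad
\cB:=\langle\p_p-\theta\Pi_p\p_\phi,\p_u,\p_v,\p_\omega,\p_\theta\rangle,
\]
respectively.
We say that two subspaces \emph{meet} if their intersection is nonzero.
Thus $\cA_m$ and~$\cB_m$ meet every solution plane.

Conversely, suppose that a five-dimensional subspace $W\subset\mathrm T_mM$ meets every solution plane.
Let $\pi$ be the projection onto the four-dimensional space $\mathrm T_mM/W$, and put $N_Se:=\pi(e+Se)$ for $e\in H$.
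All the maps~$N_S$, $S\in\cE$, are singular.
Their maximal rank~$r$ is attained on a nonempty open set $U\subseteq\cE$.
Fix $S\in U$, a nonzero $e\in\ker N_S$ and vectors $e_1,\dots,e_r$ that $N_S$ maps to a basis of its image.
For $S_0\in\cE_0$ and $\epsilon\ne0$, the $r+1$ vectors
\[
N_{S+\epsilon S_0}e_1,\quad\dots,\quad N_{S+\epsilon S_0}e_r,\quad \epsilon^{-1}N_{S+\epsilon S_0}e=\pi S_0e
\]
are linearly dependent.
Letting $\epsilon\to0$, we find that $\pi S_0e$ lies in the image of~$N_S$.
In other words, $S_0e$ lies in the sum of~$W$ and the solution plane of~$S$.
This sum has dimension at most eight, so it is annihilated by a covector $\ell\ne0$.
As the plane is complementary to~$V$, we have $\ell|_V\ne0$.

The linear form $S_0\mapsto\ell(S_0e)$ on $\mathrm{Hom}(H,V)$ vanishes on~$\cE_0$ and is therefore a combination
\[
k_1(\D u+\phi_x)+k_2(\D v+\phi_y)+k_3\phi_p+k_4(u_x+v_y+\omega_p)+k_5\D\theta.
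\]
Comparing coefficients, with rows labeled by $(L,\p_x,\p_y,\p_p)$ and columns by $(u,v,\omega,\phi,\theta)$, we obtain
\[
e\otimes\ell|_V=
\begin{pmatrix}
k_1&k_2&0&0&k_5\\
k_4&0&0&k_1&0\\
0&k_4&0&k_2&0\\
0&0&k_4&k_3&0
\end{pmatrix}.
\]
This matrix has rank one, so its $2\times2$ minors $k_1^2$, $k_2^2$, $k_4^2$ and $-k_3k_5$ vanish.
Hence $e$ is a multiple of~$L$ or of~$\p_p$.
The open set~$U$ is thus covered by the two affine subspaces of~$\cE$ given by $N_SL=0$ and by $N_S\p_p=0$.
One of them must be all of~$\cE$, which means that $W$ contains $\cA_m$ or~$\cB_m$.
Since the dimensions agree, this proves the following lemma.

\begin{lemma}\label{lem:Subspaces}
The five-dimensional subspaces of~$\mathrm T_mM$ that meet every solution plane are precisely $\cA_m$ and~$\cB_m$.
\end{lemma}

Neither $\cA$ nor~$\cB$ is involutive on any open set. Indeed, adding commutators gives
\[
\cA':=\cA+[\cA,\cA]=\ker\dd\theta,\qquad
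\cB':=\cB+[\cB,\cB]=\ker\dd t\cap\ker\dd x\cap\ker\dd y,
\]
which have ranks eight and six.

Now let $\cT$ be a point symmetry.
The distribution $\cT_*^{-1}V$ is involutive, so it differs from both $\cA$ and~$\cB$ on an open dense set.
Take a point~$m$ of this set.
By Lemma~\ref{lem:Subspaces}, some solution plane at~$m$ does not meet $\cT_*^{-1}V$.
We call such planes \emph{regular}.
They are dense among the solution planes at~$m$, since meeting a given five-dimensional subspace is the polynomial condition $\det N_S=0$.
A solution graph with a regular tangent plane is locally mapped to a graph, and hence to the graph of a solution.
Consequently, $\cT_*^{-1}\cA$ and $\cT_*^{-1}\cB$ meet all regular planes at~$m$, and by density all solution planes at~$m$.

Lemma~\ref{lem:Subspaces} now shows that at~$m$ the map $\cT_*$ either preserves or interchanges $\cA$ and~$\cB$.
By continuity this holds at every point, and the alternative is locally constant.
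An interchange on an open set is impossible because $\cA'$ and~$\cB'$ have different ranks.
We arrive at the key assertion.

\begin{lemma}\label{lem:Invariance}
Every point symmetry of the system~\eqref{eq:PE0} preserves each of the distributions $\cA$ and~$\cB$.
\end{lemma}

\section{Complete point symmetry group}\label{sec:Group}

Let $\cT$ be a point symmetry of~\eqref{eq:PE0}.
We first read off what Lemma~\ref{lem:Invariance} says about its components and then determine them.

\paragraph{Consequences of the invariance.}
Together with $\cA$ and~$\cB$, the transformation~$\cT$ preserves $\cA'$, $\cB'$ and $\cA\cap\cB=\langle\p_u,\p_v,\p_\omega\rangle$.
Hence, respectively, $\tilde\theta=\Theta(\theta)$ with $\Theta_\theta\ne0$, the tuple $(\tilde t,\tilde\xx)$ is a function of $(t,\xx)$ with nonzero Jacobian, and $\tilde p$ and~$\tilde\phi$ do not depend on $(\vv,\omega)$.

The forms $\dd\xx-\vv\,\dd t$ and $\dd p-\omega\,\dd t$ vanish on~$\cA$, and so do their counterparts with tildes.
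Evaluating the latter on $\p_\phi$ and~$L$ gives
\begin{gather}\label{eq:Velocities}
\tilde p_\phi=0,\qquad L\tilde\xx=\tilde\vv\,L\tilde t,\qquad L\tilde p=\tilde\omega\,L\tilde t.
\end{gather}
Here $L\tilde t\ne0$, since otherwise $L$ would annihilate $\tilde t$ and~$\tilde\xx$, and hence~$t$.

The annihilator of~$\cB$ is spanned by $\dd t$, $\dd x$, $\dd y$ and $\dd\phi+\theta\,\dd\Pi$.
Therefore, with $\tilde\Pi=c_p\tilde p^\kappa$,
\begin{gather}\label{eq:Form}
\dd\tilde\phi+\tilde\theta\,\dd\tilde\Pi=\mu(\dd\phi+\theta\,\dd\Pi)+\bb\cdot\dd\xx+h\,\dd t
\end{gather}
for some functions $\mu\ne0$, $\bb$ and~$h$ on~$M$.
They do not depend on $(\vv,\omega)$ because none of the forms involved does.

A solution is now locally mapped to a solution wherever $\Delta:=\tilde p_p+\tilde p_\theta\theta_p\ne0$.
As $\cT$ is a diffeomorphism, $(\tilde p_p,\tilde p_\theta)\ne(0,0)$, so this condition excludes at most one value of~$\theta_p$ at each point.
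In view of local solvability, we may thus split the identities below with respect to the derivatives left free by~\eqref{eq:PE0}.
On solutions we have $\D\theta=0$, so $\D$ acts on $\tilde t$, $\tilde\xx$ and~$\tilde p$ as $L$ does, and \eqref{eq:Velocities} yields $\D=(L\tilde t)\tilde\D$.

\paragraph{The momentum equation.}
Put $\ba:=\D\vv=-\nabla\phi$.
On the graph of a solution we have $\dd\phi+\theta\,\dd\Pi=\phi_t\,\dd t-\ba\cdot\dd\xx$, and likewise for the transformed solution.
The restriction of~\eqref{eq:Form} to the graph is thus
\begin{gather}\label{eq:FormOnGraph}
\tilde\phi_{\tilde t}\,\dd\tilde t-\tilde\ba\cdot\dd\tilde\xx=(\mu\phi_t+h)\,\dd t-(\mu\ba-\bb)\cdot\dd\xx.
\end{gather}
By~\eqref{eq:Velocities}, $\tilde\ba=(L\tilde t)^{-1}\D\tilde\vv$ depends only on $(t,\xx,\vv,\ba)$.
The derivative~$\phi_t$ does not occur in~\eqref{eq:PE0}, so there are two solutions through a given point whose first derivatives there differ only in~$\phi_t$.
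Subtracting their equations~\eqref{eq:FormOnGraph} shows that $\dd t$ is proportional to~$\dd\tilde t$.
Hence $\tilde t=\tau(t)$, the matrix $F:=\p\tilde\xx/\p\xx$ is invertible, and $\tilde\vv=(F\vv+\tilde\xx_t)/\tau_t$.

The coefficients of~$\dd\xx$ in~\eqref{eq:FormOnGraph} give $F^{\mathsf T}\tilde\ba=\mu\ba-\bb$, that is,
\[
F^{\mathsf T}\Big(F\ba+u^2\tilde\xx_{xx}+2uv\,\tilde\xx_{xy}+v^2\tilde\xx_{yy}+2F_t\vv+\tilde\xx_{tt}
-\frac{\tau_{tt}}{\tau_t}(F\vv+\tilde\xx_t)\Big)=\tau_t^2(\mu\ba-\bb).
\]
This is a polynomial identity in $(\vv,\ba)$.
The terms quadratic in~$\vv$, linear in~$\vv$, linear in~$\ba$ and free of both give, in this order,
\begin{gather}\label{eq:Horizontal}
\tilde\xx=F(t)\xx+\bbeta(t),\quad
F_t=\frac{\tau_{tt}}{2\tau_t}F,\quad
F^{\mathsf T}F=\mu\tau_t^2I,\quad
\bb=-\frac{F^{\mathsf T}}{\tau_t}\Big(\frac{\tilde\xx_t}{\tau_t}\Big)_t,
\end{gather}
where $I$ is the identity matrix.
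By the second equation, $|\tau_t|^{-1/2}F$ is constant. By the third, $\mu\tau_t$ is then constant too.

\paragraph{The hydrostatic equation.}
Take the exterior derivative of the identity~\eqref{eq:Form} on~$M$.
Since $\mu$ depends only on~$t$ and $\bb$ only on $(t,\xx)$, we get
$\Theta_\theta\,\dd\theta\wedge\dd\tilde\Pi=\mu\,\dd\theta\wedge\dd\Pi$ up to terms containing $\dd t$ or $\dd x\wedge\dd y$.
The coefficients of $\dd\theta\wedge\dd x$, $\dd\theta\wedge\dd y$ and $\dd\theta\wedge\dd p$ show that
\begin{gather}\label{eq:Vertical}
\tilde p=P(t,p,\theta),\qquad \Theta_\theta\,(P/p)^{\kappa-1}P_p=\mu.
\end{gather}

\paragraph{The continuity equation.}
Write $\D_p$ for the derivative with respect to~$p$ along a solution, so that $\Delta=\D_pP$.
The chain rule and the equations~\eqref{eq:Velocities} and~\eqref{eq:Horizontal} give
\begin{gather*}
\D_{\tilde p}=\frac1\Delta\D_p,\qquad
F^{\mathsf T}\tilde\nabla=\nabla-\frac{P_\theta\nabla\theta}\Delta\D_p,\\
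\tau_tF^{-1}\tilde\vv=\vv+\frac{\tau_{tt}}{2\tau_t}\xx+F^{-1}\bbeta_t,\qquad
\tau_t\tilde\omega=P_t+\omega P_p.
\end{gather*}
We multiply the transformed continuity equation by $\tau_t\Delta$ and substitute $\nabla\cdot\vv=-\omega_p$. The result is
\[
\Delta\Big(\frac{\tau_{tt}}{\tau_t}-\omega_p\Big)-P_\theta\,\vv_p\cdot\nabla\theta+\D_p(P_t+\omega P_p)=0.
\]
The free derivatives $u_p$ and~$\theta_x$ occur only in the middle term, so $P_\theta=0$.
What remains is $(\tau_tP_p)_t+\omega(\tau_tP_p)_p=0$.
Since $\omega$ is arbitrary, $\tau_tP_p$ is constant.

\paragraph{The form of the transformation.}
Both $\mu\tau_t$ and $\tau_tP_p$ are nonzero constants, so by~\eqref{eq:Vertical} the product $\Theta_\theta\,(P/p)^{\kappa-1}$ is a nonzero constant.
Its first factor depends only on~$\theta$ and its second only on $(t,p)$. Hence each is constant.
As $\kappa\ne1$, we obtain $P=\varepsilon_3p$ with a constant $\varepsilon_3>0$.
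Then $\tau_t$ is constant, and $\tau=\varepsilon_1t+\varepsilon_0$ with $\varepsilon_1\ne0$.
The equations~\eqref{eq:Horizontal} and~\eqref{eq:Vertical} reduce to
\[
F=\varepsilon_2O,\qquad
\mu=\frac{\varepsilon_2^2}{\varepsilon_1^2},\qquad
\bb=-\frac{\varepsilon_2}{\varepsilon_1^2}O^{\mathsf T}\bbeta_{tt},\qquad
\varepsilon_3^\kappa\tilde\theta=\mu\theta-\varepsilon_4,
\]
with constants $\varepsilon_2>0$ and~$\varepsilon_4$ and a constant orthogonal matrix~$O$.
In particular, $\tilde T=\mu T-\varepsilon_4p^\kappa$ and $\tilde\theta\,\dd\tilde\Pi=(\mu\theta-\varepsilon_4)\,\dd\Pi$.
Now \eqref{eq:Form} says that the differential of $\tilde\phi-\mu\phi-\varepsilon_4\Pi-\bb\cdot\xx$ is a multiple of~$\dd t$, so this expression is a function~$\alpha(t)$.
The components $\tilde\vv$ and~$\tilde\omega$ are given by~\eqref{eq:Velocities}.

Conversely, for any transformation with these components we have
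$\tilde\D=\varepsilon_1^{-1}\D$, $\tilde\nabla=\varepsilon_2^{-1}O\nabla$ and $\D_{\tilde p}=\varepsilon_3^{-1}\D_p$, and therefore
\begin{gather*}
\tilde\D\tilde\vv+\tilde\nabla\tilde\phi=\frac{\varepsilon_2}{\varepsilon_1^2}O(\D\vv+\nabla\phi),\qquad
\tilde\phi_{\tilde p}+\tilde\theta\tilde\Pi_{\tilde p}=\frac\mu{\varepsilon_3}(\phi_p+\theta\Pi_p),\\
\tilde\nabla\cdot\tilde\vv+\tilde\omega_{\tilde p}=\frac1{\varepsilon_1}(\nabla\cdot\vv+\omega_p),\qquad
\tilde\D\tilde\theta=\frac\mu{\varepsilon_1\varepsilon_3^\kappa}\D\theta.
\end{gather*}
Every choice of the parameters thus gives a symmetry.
This completes the proof of the second result of~\cite{card21}.

\begin{theorem}\label{thm:Group}
Let $f=0$, $J=0$, $R>0$ and $0<\kappa<1$.
A point transformation is a symmetry of the primitive equations~\eqref{eq:PE} if and only if it has the form
\begin{gather*}
\tilde t=\varepsilon_1t+\varepsilon_0,\qquad
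\tilde\xx=\varepsilon_2O\xx+\bbeta(t),\qquad
\tilde p=\varepsilon_3p,\\
\tilde\vv=\frac{\varepsilon_2}{\varepsilon_1}O\vv+\frac1{\varepsilon_1}\bbeta_t(t),\qquad
\tilde\omega=\frac{\varepsilon_3}{\varepsilon_1}\omega,\qquad
\tilde T=\frac{\varepsilon_2^2}{\varepsilon_1^2}T-\varepsilon_4p^\kappa,\\
\tilde\phi=\frac{\varepsilon_2^2}{\varepsilon_1^2}\phi+\varepsilon_4c_pp^\kappa
-\frac{\varepsilon_2}{\varepsilon_1^2}\bbeta_{tt}(t)\cdot O\xx+\alpha(t).
\end{gather*}
Here the constants $\varepsilon_0,\dots,\varepsilon_4$ are subject only to $\varepsilon_1\ne0$ and $\varepsilon_2,\varepsilon_3>0$, the $2\times2$ matrix~$O$ is constant and orthogonal, and the smooth functions $\alpha$ and $\bbeta=(\beta^1,\beta^2)^{\mathsf T}$ are arbitrary.
\end{theorem}

The set of parameters has four connected components, distinguished by the signs of $\varepsilon_1$ and~$\det O$.
This gives the discrete symmetries listed in~\cite{card21}.

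\begin{corollary}
Modulo its identity component, the group in Theorem~\ref{thm:Group} is $\mathbb Z_2\times\mathbb Z_2$.
The quotient is generated by the change of sign of $(t,u,v,\omega)$ and the change of sign of $(x,u)$.
\end{corollary}

\begin{remark}
The assumption $\kappa\ne1$ was used only once, to conclude that $P/p$ is constant.
Up to that point, an arbitrary reparameterization of time and an arbitrary time-dependent shift of~$p$ were still allowed.
These correspond to the two additional families of Lie symmetries observed in~\cite{card21} for $\kappa=1$.
\end{remark}

\section{Conclusion}\label{sec:Conclusion}

We have derived the complete point symmetry group of the isentropic primitive equations directly from the equations.
The derivation rests on one algebraic fact.
Among all linear combinations of the equations, only multiples of the thermodynamic equation and of the hydrostatic equation differentiate a single quantity in a single direction.
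This singles out the distributions $\cA$ and~$\cB$, which take over the role played by the megaideals in~\cite{card21}.

The maximal Lie invariance algebra, which is the computer-generated input of the earlier proof, is now a consequence.
For $f=0$ it is obtained by differentiating the formulas of Theorem~\ref{thm:Group} with respect to the parameters at the identity.
Theorem~\ref{thm:Rotation} carries both the group and the algebra over to every constant value of~$f$.

\end{document}
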